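\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\htau}{\hat{\tau}}
\newcommand{\hn}{\hat{n}}
\newcommand{\hO}{\hat{\mathcal O}}
\newcommand{\hC}{\hat{\mathcal C}}
\newcommand{\hJ}{\hat{\mathcal J}}
\newcommand{\hI}{\hat{\mathcal I}}
\newcommand{\be}{\bm e}
\newcommand{\one}{\bm 1}
\newcommand{\T}{\mathsf T}

\begin{document}

\title{All-order fluctuation-response relation of time-symmetric quantities in partially observed nonequilibrium stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-Gaussian fluctuations in general nonequilibrium stationary states are related to local static responses.
For a Markov jump process with an arbitrary hidden part, we obtain the whole cumulant generating function of the twisted empirical measure from the separate statistics of two staying times and their response to one perturbation of one edge.
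The perturbation may have any strength, and the lowest order of the identity is Shiraishi's relation for the variance.
The identity extends to any connected observed network, where it doubles the order of the data: the first $m$ cumulants of the individual staying times and their linear responses fix the first $2m$ cumulants of every local observable with zero mean.
We prove that $2m$ is optimal for every $m$.
When only mean responses are available, we give sharp upper and lower bounds on the generating function.
The key step is to compare the perturbed and unperturbed systems at equal values of the generating function, instead of at equal counting fields.
\end{abstract}

\section{Introduction}\label{s:intro}

In equilibrium, the noise of a current can be predicted from a measurement of its conductance~\cite{Nyq28,Kub57}.
This fluctuation-response relation is useful because it requires no model of the interior of the sample: one drives the system at a terminal and reads the outcome at the same terminal.
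It is also the first member of a hierarchy, since the fluctuation theorem ties the higher cumulants of currents around equilibrium to the responses of lower ones~\cite{AG07}.

Far from equilibrium, a response can still be written as a correlation with a suitable conjugate variable~\cite{Aga72,BMW09,SS10}.
The equilibrium form of the relation survives on an edge whose mean current vanishes, both for the current~\cite{APE16,PE19} and for the time-symmetric current~\cite{Shi22}.
Shiraishi~\cite{Shi} removed this stalling condition.
He showed that, in any stationary state, the variance of the {\it twisted empirical measure} of an edge is fixed by static responses measured on that edge alone.

The subject has advanced considerably since then.
Aslyamov, Ptaszy\'nski and Esposito expressed the covariance of any two current or state observables as a sum of products of static responses~\cite{APE25,PAE24,PAE26}.
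Their identities have been extended to finite times~\cite{AE26}, finite frequencies~\cite{KCPL26}, jump processes with memory~\cite{ZL26} and general Markov processes~\cite{VVBS26}.
These identities concern second cumulants, and their sums run over every edge of the network.
Higher cumulants are generated by responses to the conjugate forces of Yang and Dill~\cite{YD26}, but the control of these forces again involves the whole network.

A parallel line of work treats local perturbations of arbitrary strength.
It has produced the mutual linearity of stationary averages~\cite{HDLP24,BS26}, exact nonlinear response identities~\cite{BL24}, and formulas for the finite change of all cumulants of a state observable~\cite{BL26}.
These results describe how given statistics move under a perturbation.
To our knowledge, it has remained open what local responses reveal about time-integrated fluctuations beyond the variance, when the rest of the system is hidden and arbitrarily driven.

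In this paper, we answer this question.
We extend Shiraishi's relation to an identity for the entire cumulant generating function, which still uses one static perturbation of one edge.
We then treat any connected observed network and any observable built from its staying times and jumps.
Here we find an {\it order doubling}: cumulants and responses up to order $m$ determine the cumulants of zero-mean observables up to order $2m$.
The known single-edge relations are the case $m=1$.
We prove that the same data never suffice for a general formula at order $2m+1$.
Finally, we find the optimal bounds on the generating function in terms of the quantities in Shiraishi's relation.

The proof uses the value of the generating function as the independent variable.
When this value is held fixed, the contribution of the hidden states does not change under the perturbation, and one response measurement eliminates it.

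\bigskip

Section~\ref{s:setup} introduces the key quantity, the effective occupation, and states our results.
Section~\ref{s:review} collects the standard tools that we need.
The proofs are given in Section~\ref{s:proof}, and Section~\ref{s:disc} discusses their scope.

\section{Setup and main results}\label{s:setup}

\subsection{Setup and key quantities}

We consider an irreducible Markov jump process on finitely many states.
The transition rate from $b$ to $a$ is $R_{ab}$, the columns of the matrix $R$ sum to zero, and the stationary distribution is $p_a>0$.
No form of detailed balance is assumed.
Along a stationary trajectory of duration $\tau$, let $\htau_a$ be the staying time in state $a$ and $\hn_{ab}$ the number of jumps from $b$ to $a$.

The {\it observed network} is a set $S$ of at least two states together with a set of edges that connects them.
Both rates of an observed edge are positive and known.
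All other states and edges are hidden, and even their number is unknown.
A {\it local observable} is a quantity
\begin{equation}
\hO=\sum_{a\in S}f_a\htau_a+\sum_{a\neq b}d_{ab}\hn_{ab}
\end{equation}
with real coefficients, where $d_{ab}=0$ unless the edge $ab$ is observed.
Its scaled cumulant generating function and its cumulants are defined by
\begin{equation}
\lambda_{\mathcal O}(s):=\lim_{\tau\to\infty}\frac1\tau\ln\langle e^{s\hO}\rangle^\tau ,
\qquad
\kappa_n(\hO):=\frac{d^n\lambda_{\mathcal O}}{ds^n}\bigg|_{s=0},
\end{equation}
where $\langle\cdot\rangle^\tau$ is the average over trajectories.
We write $\langle\hO\rangle:=\kappa_1(\hO)$.
Examples on an edge $ij$ are the current, the time-symmetric current~\cite{Shi22} and the twisted empirical measure~\cite{SS15,Shi}:
\begin{equation}
\hJ:=\hn_{ij}-\hn_{ji},\qquad
\hI:=R_{ij}\htau_j-R_{ji}\htau_i,\qquad
\hC:=\frac{\htau_j}{p_j}-\frac{\htau_i}{p_i}.
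\end{equation}

An observed edge $ij$ is perturbed through a parameter $x_{ij}$, such as its affinity, which changes $R_{ij}$ and $R_{ji}$ smoothly and leaves all other transition rates fixed.
A prime denotes $\partial/\partial x_{ij}$ at the reference value.
The coefficients of an observable are kept at their reference values under the perturbation.
For every perturbed edge we assume
\begin{equation}\label{gamma}
\gamma_{ij}:=R'_{ij}p_j-R'_{ji}p_i=\langle\hJ\rangle'-\langle\hI\rangle'\neq0 .
\end{equation}
This excludes only perturbations that do not move the stationary distribution at first order.
In this notation, the main result of Ref.~\cite{Shi} reads
\begin{equation}\label{shiraishi}
\kappa_2(\hC)=2\rho_0,\qquad
\rho_0:=\frac{\langle\hC\rangle'}{\langle\hI\rangle'-\langle\hJ\rangle'}
=-\frac{[\ln(p_j/p_i)]'}{R'_{ij}p_j-R'_{ji}p_i}.
\end{equation}

We now introduce the quantity that replaces $p_a$ at higher orders.
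Let $\lambda_a(s)$ be the generating function of the single staying time $\htau_a$.
It is analytic and convex, vanishes at $s=0$, and has slope $p_a>0$ there, so it maps $[0,\infty)$ bijectively onto itself.
We define the {\it effective occupation} by
\begin{equation}\label{def-q}
q_a(z):=\frac{\lambda_a(s)}{s}\quad\text{at the value of $s$ for which }\lambda_a(s)=z,
\end{equation}
for $z>0$, and $q_a(0):=p_a$.
The ratio $\lambda_a(s)/s$ is known in queueing theory as an effective bandwidth~\cite{Kel91}.
What matters here is that we regard it as a function of $z$.
Inversion of the power series of $\lambda_a$ gives
\begin{equation}\label{q-exp}
q_a(z)=p_a\left[1+h_az+O(z^2)\right],\qquad h_a:=\frac{\kappa_2(\htau_a)}{2p_a^2}.
\end{equation}
In general, the coefficients of $q_a$ through order $z^{m-1}$ are rational functions of the first $m$ cumulants of $\htau_a$.

\subsection{Main result}

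Let the observed network be the single edge $ij$.
We replace $p_a$ by $q_a(z)$ in the response ratio of Eq.~\eqref{shiraishi}:
\begin{equation}\label{def-rho}
\rho(z):=-\frac{[\ln(q_j(z)/q_i(z))]'}{R'_{ij}q_j(z)-R'_{ji}q_i(z)},
\end{equation}
where the derivative is taken at fixed $z$.
Thus $\rho(0)=\rho_0$.
We will see that the denominator has at most finitely many zeros, and that the ratio extends continuously to them.

\medskip\noindent
{\bf Result 1 (all-order relation).}
{\it Let $\lambda(s_i,s_j):=\lim_{\tau\to\infty}\tau^{-1}\ln\langle e^{s_i\htau_i+s_j\htau_j}\rangle^\tau$.
Whenever $\lambda(s_i,s_j)\geq0$, it is the largest solution $z\geq0$ of
\begin{equation}\label{main}
z=s_iq_i(z)+s_jq_j(z)-s_is_j\,q_i(z)q_j(z)\,\rho(z).
\end{equation}
Moreover, change the two rates by finite amounts $\Delta R_{ij}$ and $\Delta R_{ji}$, keeping them positive, and let $\tilde q_a$ be the new effective occupations. Then
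\begin{equation}\label{finite}
\frac{\tilde q_j(z)}{q_j(z)}-\frac{\tilde q_i(z)}{q_i(z)}
=-\rho(z)\left[\Delta R_{ij}\,\tilde q_j(z)-\Delta R_{ji}\,\tilde q_i(z)\right],
\end{equation}
so that $\rho(z)$ can also be measured with a perturbation of any strength.}
\medskip

The functions $q_i$ and $q_j$ refer to one staying time each.
Equation~\eqref{main} says that one static response supplies all the correlations between the two.
By Jensen's inequality, the condition $\lambda\geq0$ holds on the half-plane $s_ip_i+s_jp_j\geq0$.
Since $\lambda$ is real analytic, its values there fix it everywhere.

The twisted empirical measure lies on the boundary of this half-plane.
Hence, for every real $s$,
\begin{equation}\label{main-C}
\lambda_{\mathcal C}=s\left[\frac{q_j(\lambda_{\mathcal C})}{p_j}-\frac{q_i(\lambda_{\mathcal C})}{p_i}\right]
+s^2\,\frac{q_i(\lambda_{\mathcal C})\,q_j(\lambda_{\mathcal C})}{p_ip_j}\,\rho(\lambda_{\mathcal C}).
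\end{equation}
We insert Eq.~\eqref{q-exp} and $\rho(z)=\rho_0+\rho_1z+O(z^2)$, and compare powers of $s$.
The order $s^2$ is Eq.~\eqref{shiraishi}.
The next two orders are
\begin{align}
\kappa_3(\hC)&=6\rho_0(h_j-h_i),\label{k3}\\
\kappa_4(\hC)&=24\rho_0\left[(h_j-h_i)^2+\rho_0(h_i+h_j)+\rho_1\right],\label{k4}
\end{align}
where Eq.~\eqref{def-rho} gives
\begin{equation}
\rho_1=-\frac{(h_j-h_i)'+\rho_0\,(R'_{ij}p_jh_j-R'_{ji}p_ih_i)}{\gamma_{ij}}.
\end{equation}
In $h_a'$, both $\kappa_2(\htau_a)$ and $p_a$ are differentiated.
The fourth cumulant therefore needs only means, variances and their linear responses.

As a check, take two states with $R_{ij}=R_{ji}=1$.
Then $q_a=(z+1)/(z+2)$ and $\rho=(z+2)/(z+1)^2$, so that $h_a=1/2$, $\rho_0=2$ and $\rho_1=-3$.
We obtain $\kappa_2=4$, $\kappa_3=0$ and $\kappa_4=-48$, in agreement with the exact expression $\lambda_{\mathcal C}=\sqrt{1+4s^2}-1$.

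\subsection{Order doubling and its optimality}

We turn to a general observed network, in which we perturb only the edges of a spanning tree of $S$.
By the {\it data of order $m$} we mean the cumulants $\kappa_1(\htau_a),\dots,\kappa_m(\htau_a)$ for each $a\in S$, together with their first derivatives with respect to the parameters of the tree edges.
The observed rates and their derivatives are regarded as known.
The data contain no cross-correlation, no jump statistics and no time-dependent response.

To a local observable we associate the $S\times S$ matrix $V=V(s)$ with entries
\begin{equation}\label{def-V}
V_{aa}=sf_a,\qquad V_{ab}=R_{ab}(e^{sd_{ab}}-1)\quad(a\neq b).
\end{equation}
We write $\bm q$ for the vector $(q_a)_{a\in S}$ and $\one$ for the vector of ones.

\medskip\noindent
{\bf Result 2 (order doubling).}
{\it There is a unique $S\times S$ matrix $W(z)$, analytic at $z=0$, such that $W_{aa}=0$ and
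\begin{equation}\label{W-rec}
W_{ai}-W_{aj}=\frac{\partial q_a/\partial x_{ij}}{R'_{ij}(q_j+zW_{ja})-R'_{ji}(q_i+zW_{ia})}
\end{equation}
for all $a\in S$ and all tree edges $ij$.
For small $s$, the generating function of any local observable is the unique small solution of
\begin{equation}\label{main-net}
\lambda_{\mathcal O}=\one^\T V\left[1-W(\lambda_{\mathcal O})V\right]^{-1}\bm q(\lambda_{\mathcal O}).
\end{equation}
Through these equations, the data of order $m$ determine the first $m$ cumulants of every local observable, and the first $2m$ cumulants of every local observable with zero mean.
The data of all orders determine $\lambda_{\mathcal O}(s)$ for all $s$, and the transition probabilities $[e^{Rt}]_{ab}$ for all $a,b\in S$ and $t\geq0$.}
\medskip

Local observables with zero mean include $\hC$, the current and the time-symmetric current of a stalling edge, and $\hO-\langle\hO\rangle\htau_a/p_a$ for any local $\hO$ and any $a\in S$.
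We also note that the full counting statistics of an observed current is fixed by the statistics and responses of time-symmetric quantities, whether or not the edge stalls.

The number $2m$ cannot be raised, even if the data are enlarged considerably.

\medskip\noindent
{\bf Result 3 (optimality).}
{\it Take any process, any observed network containing the edge $ij$, and any $m\geq1$.
By attaching $2m+2$ hidden states to $i$ and $j$ through bidirectional edges, one obtains a family of processes with a parameter $\eta$ and the following properties.
\begin{enumerate}
\item[(i)] The first $m$ cumulants of every local observable are independent of $\eta$, for all positive values of the observed rates. Hence the same is true of all their static responses, linear or nonlinear.
\item[(ii)] The cumulant $\kappa_{2m+1}(\hC)$ depends on $\eta$.
\end{enumerate}
For a single observed edge, there is such a family in which, in addition, the edge stalls and the linear responses of all local means are independent of $\eta$ at every frequency.}
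\medskip

For $m=1$, this shows that no general formula for $\kappa_3(\hC)$ can be built from the static mean responses of the edge.
The missing information has a thermodynamic meaning.
We will show that Eq.~\eqref{k3} is equivalent to
\begin{equation}\label{skew}
\kappa_3(\hC)=-6\rho_0\left[\frac{[\ln(p_ip_j)]'}{\gamma_{ij}}+\frac{\mathcal A}{p_ip_j}\right],
\qquad
\mathcal A:=\int_0^\infty dt\left([e^{Rt}]_{ij}p_j-[e^{Rt}]_{ji}p_i\right).
\end{equation}
Detailed balance implies $\mathcal A=0$.
In equilibrium, the third cumulant is thus given by mean responses, and any deviation from that value certifies dissipation.
By Result 3, this test can succeed on a stalling edge.
Waiting-time distributions are known to detect dissipation without observable currents~\cite{MBHP19,MES22}, whereas Eq.~\eqref{skew} uses only time-integrated quantities.

\subsection{Sharp bounds from mean responses}

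Although the quantities in Eq.~\eqref{shiraishi} do not determine $\lambda_{\mathcal C}$, they confine it to an explicit interval.
For $\theta,\alpha,\beta>0$, let $\Psi(\theta;\alpha,\beta)$ be the unique positive root $y$ of the quadratic equation
\begin{equation}\label{def-Psi}
(1+\theta+\alpha y)(1-\theta+\beta y)=1 .
\end{equation}

\medskip\noindent
{\bf Result 4 (sharp bounds).}
{\it For every $s>0$,
\begin{equation}\label{bounds}
\Psi(\rho_0s;\,p_i,\,1-p_i)\ \leq\ \rho_0\,\lambda_{\mathcal C}(s)\ \leq\ \Psi(\rho_0s;\,p_i,\,p_j).
\end{equation}
The two sides are the infimum and the supremum over all processes with the given $p_i$, $p_j$ and $\rho_0$.
For $s<0$, the bounds are obtained by replacing $s$ by $|s|$ and exchanging $i$ and $j$ in $\Psi$.}
\medskip

A Legendre transformation turns Eq.~\eqref{bounds} into two-sided bounds on the large deviation function of $\hC$.
In contrast to the general upper bounds for fluxes in Ref.~\cite{BGGG23}, no spectral gap or other global property of the generator appears.

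\section{Brief review on tilted generators and hidden states}\label{s:review}

This section contains only standard material.
We refer to Ref.~\cite{Tou09} for tilted generators, to Refs.~\cite{DK57,MR06} for the description of staying times by Green functions, and to Ref.~\cite{Mey89} for the elimination of states.

\subsection{Tilted generator and Green function}

We extend $S\times S$ matrices by zeros to the whole state space when needed.
The function $\lambda_{\mathcal O}(s)$ is the eigenvalue of $R+V(s)$ with the largest real part.
By the Perron--Frobenius theorem, this eigenvalue is real and simple, and hence analytic in $s$ and in the rates.

Let $G(z)$ be the $S\times S$ block of $(z-R)^{-1}$.
Its entries are rational functions, and for $z>0$,
\begin{equation}\label{def-G}
G_{ab}(z)=\int_0^\infty dt\,e^{-zt}[e^{Rt}]_{ab}>0 .
\end{equation}
Because zero is a simple eigenvalue of $R$, the function $zG_{ab}(z)$ is analytic at $z=0$, where it equals $p_a$.
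For any $S\times S$ matrix $V$, Sylvester's determinant identity gives
\begin{equation}\label{sylv}
\det(z-R-V)=\frac{\det(z-R)}{z}\;F(z),\qquad F(z):=z\det[1-G(z)V].
\end{equation}
The first factor is a polynomial without zeros on $[0,\infty)$.
On this half-line and near the origin, the eigenvalues of $R+V$ are therefore exactly the zeros of $F$, whose singularity at $z=0$ is removable.

For the observable $\htau_a$ and $s>0$, this condition reads $sG_{aa}(\lambda_a(s))=1$.
Comparison with Eq.~\eqref{def-q} yields
\begin{equation}\label{qG}
q_a(z)=zG_{aa}(z).
\end{equation}
In particular, $q_a$ is rational, and positive on $[0,\infty)$.

\subsection{Elimination of hidden states}

Let $H$ be the complement of $S$.
By the Schur complement formula, $M(z):=G(z)^{-1}$ is given by
\begin{equation}\label{def-M}
M(z)=z-R_{SS}-\int_0^\infty dt\,e^{-zt}\psi(t),\qquad \psi(t):=R_{SH}\,e^{R_{HH}t}R_{HS},
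\end{equation}
with $\psi=0$ if $H$ is empty.
The entries of $\psi$ are nonnegative, and $e^{R_{HH}t}$ decays exponentially by irreducibility.
Thus $M$ is analytic in a neighborhood of $[0,\infty)$, where
\begin{equation}\label{schur}
\det(z-R-V)=\det(z-R_{HH})\,\det[M(z)-V]
\end{equation}
and the first factor does not vanish.

We need two sum rules.
Let $\bm p_S=(p_a)_{a\in S}$, and let a dot denote $d/dz$.
Since $zG\to\bm p_S\one^\T$ as $z\to0$, the zeroth order of $(zG)M=z$ and then the first order of $\one^\T M(zG)=z\one^\T$ give
\begin{equation}\label{sum}
\one^\T M(0)=0,\qquad \one^\T\dot M(0)\,\bm p_S=1 .
\end{equation}

\section{Proof of the main results}\label{s:proof}

\subsection{Main proof idea: comparison at a fixed value of the generating function}

By Eq.~\eqref{schur}, the hidden states affect a local observable only through the Laplace transform of $\psi$ at $z=\lambda$.
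If we perturb an edge at fixed counting field, then $\lambda$ moves, and this unknown function is probed at a new point.
If we perturb at fixed $z$, the hidden contribution stays the same, and $M(z)$ changes only by the known change of $-R_{SS}$.

For $S=\{i,j\}$ there is, in addition, a balance condition $q_iM_{ii}=q_jM_{jj}$ at every $z$.
It has the form of a stalling condition, although the real edge may carry any current.
It takes over the role of the fictitious stalling edge of Ref.~\cite{Shi}.
We write it down before and after the perturbation and solve for the unknown.

\subsection{Proof of Result 1}

Inversion of the $2\times2$ matrix $G$ gives $M_{ii}=G_{jj}/\det G$ and $M_{jj}=G_{ii}/\det G$.
With Eq.~\eqref{qG}, we obtain the balance condition
\begin{equation}\label{balance}
q_iM_{ii}=q_jM_{jj}=\frac{q_iq_j}{z\det G}=:\frac1{r(z)}
\end{equation}
for $z>0$, and by continuity at $z=0$.
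Equations~\eqref{def-M} and \eqref{sum} imply $M_{ii}(z)\geq M_{ii}(0)=-M_{ji}(0)\geq R_{ji}>0$.
Hence $r$ is finite and positive on $[0,\infty)$.

The perturbation leaves $\psi$ unchanged, so that
\begin{equation}
\tilde M_{ii}=M_{ii}+\Delta R_{ji},\qquad \tilde M_{jj}=M_{jj}+\Delta R_{ij}.
\end{equation}
Using $M_{aa}=1/(q_ar)$, we write the balance condition of the perturbed process as
\begin{equation}
\tilde q_i\left(\frac1{q_ir}+\Delta R_{ji}\right)=\tilde q_j\left(\frac1{q_jr}+\Delta R_{ij}\right).
\end{equation}
This is Eq.~\eqref{finite} with $r$ in place of $\rho$.
Its derivative with respect to $x_{ij}$ at the reference value is
\begin{equation}\label{lin}
[\ln(q_j/q_i)]'=-r\,(R'_{ij}q_j-R'_{ji}q_i).
\end{equation}
The last factor is rational in $z$ and equals $\gamma_{ij}\neq0$ at $z=0$, so it has finitely many zeros.
Therefore $r=\rho$, which proves Eq.~\eqref{finite} and also shows $\rho_0>0$.

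Finally, we take $V=\mathrm{diag}(s_i,s_j)$ in Eq.~\eqref{sylv}.
Equations~\eqref{qG} and \eqref{balance} give
\begin{align}
F(z)&=z\left(1-s_iG_{ii}-s_jG_{jj}+s_is_j\det G\right)\nonumber\\
&=z-s_iq_i-s_jq_j+s_is_j\,q_iq_j\,\rho .
\end{align}
The nonnegative solutions of Eq.~\eqref{main} are thus the nonnegative eigenvalues of $R+V$.
If $\lambda(s_i,s_j)\geq0$, it is the largest of them.
This completes the proof.

\subsection{Proof of Result 2 and Eq.~\eqref{skew}}

We set $W_{ab}:=G_{ab}-G_{aa}$.
The poles of the two terms at $z=0$ cancel, so $W$ is analytic there, and
\begin{equation}\label{GW}
G(z)=\frac1z\,\bm q(z)\one^\T+W(z).
\end{equation}
The proof consists of four steps.

\begin{enumerate}
\item {\it This matrix satisfies Eq.~\eqref{W-rec}.}
With unit vectors $\be_a$, the perturbation of the edge $ij$ is
\begin{equation}\label{rank1}
R'=(\be_i-\be_j)(R'_{ij}\be_j-R'_{ji}\be_i)^\T .
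\end{equation}
The derivative of $(z-R)^{-1}$ is $(z-R)^{-1}R'(z-R)^{-1}$.
Its $aa$ entry, multiplied by $z$, reads
\begin{equation}
\frac{\partial q_a}{\partial x_{ij}}=(G_{ai}-G_{aj})\left(R'_{ij}\,zG_{ja}-R'_{ji}\,zG_{ia}\right).
\end{equation}
Substitution of Eq.~\eqref{GW} gives Eq.~\eqref{W-rec}.

\item {\it Equation~\eqref{W-rec} fixes $W$ order by order.}
Its denominator equals $\gamma_{ij}\neq0$ at $z=0$, and contains $W$ only in the combination $zW$.
The coefficient of $z^n$ on the right-hand side therefore involves $\bm q$ and its responses through order $n$, but $W$ only through order $n-1$.
It gives the $n$th coefficient of $W_{ai}-W_{aj}$ on every tree edge.
Summing along the tree path from $a$ to $b$, and using $W_{aa}=0$, we obtain the $n$th coefficient of $W_{ab}$.
By induction, $W$ is unique, and the data of order $m$ determine both $\bm q$ and $W$ through order $z^{m-1}$.

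\item {\it Equation~\eqref{main-net} holds.}
For small $s$ and $z$, the matrix $1-WV$ is invertible because $V=O(s)$.
We apply the matrix determinant lemma to the rank-one term of Eq.~\eqref{GW} and find
\begin{equation}
F(z)=\det(1-WV)\,[z-\Phi(s,z)],\qquad \Phi(s,z):=\one^\T V(1-WV)^{-1}\bm q .
\end{equation}
Since $\lambda_{\mathcal O}(s)$ is a zero of $F$ that tends to zero with $s$, it solves $z=\Phi(s,z)$.
The small solution is unique by the implicit function theorem, because $\partial_z\Phi=O(s)$.

\item {\it The order doubles.}
Let $\Phi_m$ be obtained from $\Phi$ by truncating $\bm q$ and $W$ after order $z^{m-1}$, and let $\lambda^{(m)}(s)$ be the small analytic solution of $z=\Phi_m(s,z)$.
By step 2, $\lambda^{(m)}$ is fixed by the data of order $m$.
We have $\Phi-\Phi_m=O(sz^m)$ and $\partial_z\Phi_m=O(s)$.
Subtraction of the two equations gives
\begin{equation}
\lambda_{\mathcal O}-\lambda^{(m)}=O(s\lambda_{\mathcal O}^m)+O(s)\,(\lambda_{\mathcal O}-\lambda^{(m)}),
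\end{equation}
and hence $\lambda_{\mathcal O}-\lambda^{(m)}=O(s\lambda_{\mathcal O}^m)$.
In general $\lambda_{\mathcal O}=O(s)$, and the difference is $O(s^{m+1})$.
If $\langle\hO\rangle=0$, then $\lambda_{\mathcal O}=O(s^2)$, and the difference is $O(s^{2m+1})$.
\end{enumerate}

The data of all orders give the Taylor series of $\lambda_{\mathcal O}$, which is real analytic on the whole line.
They also give the Taylor series of the rational matrix $zG(z)$, and hence $[e^{Rt}]_{ab}$ by inversion of the Laplace transform~\eqref{def-G}.
This completes the proof of Result 2.

\bigskip

For $S=\{i,j\}$, Eq.~\eqref{W-rec} at $z=0$ gives $W_{ij}(0)=-p_i'/\gamma_{ij}$ and $W_{ji}(0)=p_j'/\gamma_{ij}$.
With Eqs.~\eqref{q-exp} and \eqref{GW}, we obtain
\begin{equation}
\mathcal A=\lim_{z\to0}\,(G_{ij}p_j-G_{ji}p_i)
=p_ip_j\left[h_i-h_j-\frac{[\ln(p_ip_j)]'}{\gamma_{ij}}\right].
\end{equation}
Together with Eq.~\eqref{k3}, this proves Eq.~\eqref{skew}.

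The same values of $W(0)$ recover the stalling relation for the current~\cite{APE16}.
If the edge stalls and $x_{ij}=\ln(R_{ij}/R_{ji})$, then $\gamma_{ij}=R_{ij}p_j$.
Equation~\eqref{main-net} gives $\lambda_{\mathcal J}=(\gamma_{ij}+\langle\hI\rangle')s^2+O(s^3)$, that is, $\kappa_2(\hJ)=2\langle\hJ\rangle'$.

\subsection{Proof of Result 3}

We choose distinct positive numbers $\mu_1,\dots,\mu_{m+1}$, and define real numbers $w_n$ by the partial fraction expansion
\begin{equation}
\phi(z):=\frac{z^m}{\prod_{n=1}^{m+1}(z+\mu_n)}=\sum_{n=1}^{m+1}\frac{w_n}{z+\mu_n}.
\end{equation}
For each $n$ we add two hidden states $n_+$ and $n_-$, with the rates
\begin{equation}\label{gadget}
\begin{gathered}
R_{i\,n_+}=R_{j\,n_-}=\tfrac23\mu_n,\qquad R_{j\,n_+}=R_{i\,n_-}=\tfrac13\mu_n,\\
R_{n_\pm\,i}=\epsilon,\qquad R_{n_\pm\,j}=\epsilon\pm3\eta w_n/\mu_n .
\end{gathered}
\end{equation}
Here $\epsilon>0$ is arbitrary, and $|\eta|$ is small enough for these rates to be positive.
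We label the resulting process by a superscript $\eta$.
The escape rates of $i$ and $j$ do not depend on $\eta$, and the escape rate of $n_\pm$ is $\mu_n$.
Equation~\eqref{def-M} therefore gives
\begin{equation}\label{Meta}
M^\eta(z)=M^0(z)-\eta\,\phi(z)E,\qquad E:=(\be_i-\be_j)\be_j^\T .
\end{equation}

Fix a local observable.
For small $s$ and $\xi$, the matrix $R^0+V(s)+\xi E$ has exactly one eigenvalue $\Lambda(s,\xi)$ near zero, and $\Lambda$ is analytic.
By Eqs.~\eqref{schur} and \eqref{Meta}, $\lambda^\eta_{\mathcal O}(s)$ is an eigenvalue of this matrix for $\xi=\eta\phi(\lambda^\eta_{\mathcal O}(s))$.
Both quantities tend to zero with $s$, so that
\begin{equation}
\lambda^\eta_{\mathcal O}(s)=\Lambda\bigl(s,\eta\phi(\lambda^\eta_{\mathcal O}(s))\bigr).
\end{equation}
We have $\Lambda(s,0)=\lambda^0_{\mathcal O}(s)$, and $\Lambda(0,\xi)=0$ because the columns of $E$ sum to zero.
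Consequently,
\begin{equation}\label{diff}
\lambda^\eta_{\mathcal O}(s)-\lambda^0_{\mathcal O}(s)
=s\,\eta\,\phi(\lambda^\eta_{\mathcal O}(s))\left[\partial_s\partial_\xi\Lambda(0,0)+O(s)\right].
\end{equation}
The right-hand side is $O(s^{m+1})$.
The argument holds for all positive values of the observed rates, which proves (i).

In particular, $p_i$, $p_j$ and $\rho_0$ do not depend on $\eta$.
Thus $\hC$ is the same observable throughout the family, and $\lambda^\eta_{\mathcal C}=\rho_0s^2+O(s^3)$.
Adding $\xi E$ raises $R_{ij}$ by $\xi$.
For $\hC$, Eq.~\eqref{lin} at $z=0$ then gives $\partial_s\partial_\xi\Lambda(0,0)=\partial\langle\hC\rangle/\partial R_{ij}=-\rho_0p_j$.
Equation~\eqref{diff} yields
\begin{equation}\label{gap}
\kappa^\eta_{2m+1}(\hC)-\kappa^0_{2m+1}(\hC)=-(2m+1)!\;\frac{\eta\,p_j\,\rho_0^{m+1}}{\mu_1\cdots\mu_{m+1}},
\end{equation}
which proves (ii).

For the last claim, we start from the two-state process with $R_{ij}=R_{ji}$, and modify Eq.~\eqref{gadget} by setting $R_{n_\pm\,i}=\epsilon\pm3\eta w_n/\mu_n$ as well.
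Now $E=(\be_i-\be_j)(\be_i+\be_j)^\T$, so adding $\xi E$ raises $R_{ij}$ and lowers $R_{ji}$ by $\xi$.
The above argument applies, with $p_i+p_j$ in place of $p_j$ in Eq.~\eqref{gap}.
At $\eta=0$ the process is symmetric under the exchange $i\leftrightarrow j$, $n_+\leftrightarrow n_-$.
Hence $p_i=p_j$, and by (i) the edge stalls for every $\eta$.

The symmetry also makes $\be_i-\be_j$ an eigenvector of $M^0(z)$.
Since $E$ annihilates this vector, $G^\eta(z)(\be_i-\be_j)$ does not depend on $\eta$.
By Eq.~\eqref{rank1}, the linear response of the probabilities of $i$ and $j$ to a time-dependent $x_{ij}$ has the transfer function $\gamma_{ij}G^\eta(z)(\be_i-\be_j)$.
These two probabilities and the observed rates fix all local means, which completes the proof.

\subsection{Proof of Result 4}

We take $S=\{i,j\}$, fix $s>0$, and put $z=\lambda_{\mathcal C}(s)\geq0$, $\theta=\rho_0s$ and $y=\rho_0z$.
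We define
\begin{equation}
U_a:=\rho_0p_aM_{aa}(z),\qquad B:=\rho_0^2\,p_ip_j\,M_{ij}(z)M_{ji}(z).
\end{equation}
By Eqs.~\eqref{sum} and \eqref{balance}, $U_i$, $U_j$ and $B$ all equal one at $z=0$.
The eigenvalue condition $\det[M(z)-V]=0$ reads
\begin{equation}\label{UB}
(U_i+\theta)(U_j-\theta)=B .
\end{equation}

Equation~\eqref{def-M} shows that $M_{aa}$ is concave, with slope at least one.
It also shows that $-M_{ij}$ and $-M_{ji}$ are Laplace transforms of positive measures, so they are positive, nonincreasing and log-convex.
Therefore
\begin{equation}\label{UB-bound}
1+p_ay\leq U_a\leq1+b_ay,\qquad e^{-cy}\leq B\leq1,
\end{equation}
where $b_a:=p_a\dot M_{aa}(0)\geq p_a$ and $c:=p_j\dot M_{ij}(0)+p_i\dot M_{ji}(0)\geq0$.
The second sum rule in Eq.~\eqref{sum} states that
\begin{equation}\label{budget}
b_i+b_j+c=1 .
\end{equation}
Both factors in Eq.~\eqref{UB} are positive, since the first factor and $B$ are.
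We also note that, for $y\geq0$, the left-hand side of Eq.~\eqref{def-Psi} is less than one below the root $\Psi$ and greater than one above it.

Put $X:=1+\theta+p_iy\geq1$.
Equations~\eqref{UB} and \eqref{UB-bound} give
\begin{equation}
X(1-\theta+p_jy)\leq X(U_j-\theta)\leq B\leq1,
\end{equation}
which is the upper bound.

For the lower bound, put $Z:=1-\theta+b_jy\geq U_j-\theta>0$ and $\delta:=(b_i-p_i+c)y\geq0$.
Since $U_i+\theta\leq X+(b_i-p_i)y\leq Xe^{(b_i-p_i)y}$, Eqs.~\eqref{UB} and \eqref{UB-bound} imply $XZe^\delta\geq1$.
By Eq.~\eqref{budget}, $Z+\delta=1-\theta+(1-p_i)y$, so we have to show that $X(Z+\delta)\geq1$.
This is clear if $Z+\delta\geq1$.
Otherwise,
\begin{equation}
\ln\frac{Z+\delta}{Z}=\int_Z^{Z+\delta}\frac{du}{u}\geq\delta ,
\end{equation}
and hence $X(Z+\delta)\geq XZe^\delta\geq1$.

It remains to prove sharpness.
The bounds coincide if $p_i+p_j=1$.
Otherwise we put $p_k:=1-p_i-p_j$ and consider the chain $i\leftrightarrow j\leftrightarrow k$ with
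\begin{equation}
R_{ji}=\frac1{\rho_0p_i},\qquad R_{ij}=\frac1{\rho_0p_j},\qquad R_{jk}=\mu,\qquad R_{kj}=\mu\,\frac{p_k}{p_j}.
\end{equation}
It has the prescribed $p_i$, $p_j$ and $\rho_0$ for every $\mu>0$.
Equation~\eqref{UB} becomes
\begin{equation}
(1+\theta+p_iy)\left[1-\theta+\left(p_j+p_k\frac{\mu}{z+\mu}\right)y\right]=1 .
\end{equation}
By the bounds just proved, $z$ stays in a compact interval of positive numbers as $\mu$ varies.
Thus $y$ tends to the upper bound as $\mu\to0$, and to the lower bound as $\mu\to\infty$.

\section{Discussion}\label{s:disc}

We have extended the single-edge fluctuation-response relation from the variance to the whole generating function, and from one edge to any connected observed network.
Results 2 and 3 together settle how far local static data reach: order $m$ determines order $2m$ for observables with zero mean, and in general no more.
The relations of Refs.~\cite{APE16,Shi22,Shi}, which give a variance from the response of a mean, are the first step of this sequence.

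Our relations differ from the covariance identities of Refs.~\cite{APE25,PAE24,PAE26,AE26,KCPL26,ZL26,VVBS26} in reaching every cumulant, and in requiring no perturbation of the hidden part.
In exchange, they apply to observables supported on the observed network.
For $m\geq2$, their input includes lower-order fluctuations of single staying times.
Result 3 shows that static mean responses cannot replace this input, and Result 4 describes what can still be said without it.

We have assumed a finite state space and a stationary Markov process, and we have not analyzed the statistical error of estimating the input from finite trajectories.
The hidden states enter our proofs only through the kernel $\psi(t)$.
This suggests an extension to hidden dynamics with memory, provided that the memory is lost at each visit to an observed state.
It would also be interesting to turn the third-order test~\eqref{skew} into a quantitative lower bound on entropy production.

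\end{document}
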